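\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\def\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Local triple products via H\"older's inequality]{Bounds for local triple products on $\mathrm{GL}_2$ via H\"older's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Nelson's uniform bound for the local factors in the triple product formula. The main step combines H\"older's inequality with the Rankin--Selberg functional equation at a single real point.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The triple product formula of Harris--Kudla \cite{HK} and Ichino \cite{Ichino} expresses the squared period of three automorphic forms on $\GL_2$ in terms of a central $L$-value and finitely many local integrals
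\begin{equation}\label{eq:local-factor}
  \int_{\PGL_2(F)} \langle g v_1, v_1 \rangle \langle g v_2, v_2 \rangle \langle g v_3, v_3 \rangle \, dg .
\end{equation}
Here $F$ is a local field and $v_j$ lies in a unitary representation $\pi_j$ of $\GL_2(F)$. To pass from a subconvex bound for the $L$-value to quantum unique ergodicity, one needs \eqref{eq:local-factor} to decay at the right rate as $\pi_1$ and $\pi_2 = \tilde{\pi}_1$ vary.

Beginning with Watson \cite{Watson}, this decay was established in many settings by evaluating \eqref{eq:local-factor} for particular vectors; see for instance \cite{NPS, BHMWW}. Nelson \cite[Theorem 1]{Nelson} then proved one estimate that covers all local fields and all vectors. His argument has three stages. The coefficient of $\pi_3$ is majorized by a spherical function. An identity of Michel--Venkatesh \cite[Lemma 3.4.2]{MV}, continued analytically from the unitary axis, converts the resulting integral into a product $I(s,W) I(1-s,W)$ of Rankin--Selberg integrals. These are then bounded by the method of Nelson--Pitale--Saha \cite[\S2.4]{NPS}: one continues $I(s,W)$ to the line $\Re(s) = 0$, cancels its poles by an auxiliary factor, controls its growth in vertical strips, and applies the Phragm\'en--Lindel\"of principle.

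This note gives a simpler proof of Nelson's theorem. For real $s$, the numbers $I(s,W)$ and $I(1-s,W)$ are the moments of orders $1-s$ and $s$ of one positive function on a probability space. The functional equation prescribes their ratio, and H\"older's inequality bounds the lower moment in terms of the higher. These two relations already bound both moments (Lemma \ref{lem:holder}). We may therefore fix one real $s$ at which both integrals converge and work there throughout, so that no poles or vertical strips arise. As every integrand is then nonnegative, one application of Plancherel's theorem on $F$ also replaces the spherical function, the Michel--Venkatesh identity and its continuation.

We quote two standard inputs, both also used in \cite{Nelson}: the decay of $K$-finite matrix coefficients, and the local theory of Whittaker functions and their functional equation, through which the conductor is defined.

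\subsection{Notation and setup}

Throughout, $F$ is a local field and $G := \PGL_2(F)$, with the Haar measure of \S\ref{sec:measures}. Let $K$ be $\mathrm{O}(2)$, $\mathrm{U}(2)$ or $\GL_2(\mathfrak{o})$ according as $F$ is real, complex, or non-archimedean with ring of integers $\mathfrak{o}$. The dimension of the space spanned by the $K$-translates of a vector $u$ is denoted $\dim K u$. Constants implied by $\ll$ and $\asymp$ depend only on the subscripted parameters, and never on $F$. The term ``$\vartheta$-tempered'' and the analytic conductor $C(\pi \times \tilde{\pi})$ are recalled in \S\ref{sec:tempered} and \S\ref{sec:conductor}. These conventions agree with those of \cite{Nelson}.

\subsection{The local estimate}

\begin{theorem}\label{thm:main}
  Let $\vartheta_1, \vartheta_2 \in [0,1/4)$ and $\vartheta_3 \geq 0$ satisfy $\vartheta_1 + \vartheta_2 + \vartheta_3 < 1/2$. Let $\eps > 0$, and put
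  \[
    \Theta := \frac{\vartheta_1 + \vartheta_2}{1 - 2 \vartheta_3} < \frac{1}{2} .
  \]
  For $j = 1,2,3$, let $v_j, v_j'$ be unit vectors in a $\vartheta_j$-tempered generic irreducible unitary representation $\pi_j$ of $\GL_2(F)$. Then
  \begin{equation}\label{eq:main}
    \int_G \prod_{j=1}^3 \bigl| \langle g v_j, v_j' \rangle \bigr| \, dg
    \ll_{\vartheta_1, \vartheta_2, \vartheta_3, \eps}
    \frac{(\dim K v_3)^{\Theta + \eps} (\dim K v_3')^{\Theta + \eps}}
    {C(\pi_1 \times \tilde{\pi}_1)^{1/4} \, C(\pi_2 \times \tilde{\pi}_2)^{1/4}} .
  \end{equation}
\end{theorem}

\begin{remark}
  Theorem \ref{thm:main} contains \cite[Theorem 1]{Nelson}, whose hypothesis
  $2 \max(\vartheta_1, \vartheta_2) + \vartheta_3 < 1/2$ implies ours. We need no condition on central characters, since the absolute value of each coefficient is already a function on $G$. For the applications to global periods and quantum unique ergodicity, see \cite[\S\S1.4--1.6]{Nelson}.
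\end{remark}

\subsection{Reduction of the proof}

The theorem comes from the following estimate for a single representation. Let $\|g\|$ be the bi-$K$-invariant function on $G$ that takes the value $\max(|y|, |y|^{-1})$ at $\operatorname{diag}(y,1)$.

\begin{proposition}\label{prop:L2}
  Let $0 \leq 2 \vartheta < s < 1/2$, and let $v, v'$ be unit vectors in a $\vartheta$-tempered generic irreducible unitary representation $\pi$ of $\GL_2(F)$. Then
  \[
    \int_G \bigl| \langle g v, v' \rangle \bigr|^2 \, \|g\|^{-s} \, dg
    \ll_{\vartheta, s} C(\pi \times \tilde{\pi})^{-1/2} .
  \]
\end{proposition}

We deduce Theorem \ref{thm:main} from this in \S\ref{sec:deduction}, using the same interpolation and Cauchy--Schwarz steps as \cite[\S1.7, \S3.1]{Nelson}. In \S\ref{sec:plancherel} we bound the integral in Proposition \ref{prop:L2} by a product of two moments. In \S\ref{sec:RS} we write the functional equation as a relation between moments, and in \S\ref{sec:bounds} we apply H\"older's inequality.

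\section{Preliminaries}

\subsection{Notation}

Write $|\cdot|$ for the normalized absolute value on $F$, and $q$ for the order of the residue field when there is one. The local zeta factor is $\zeta_{\mathbb{R}}(s) = \pi^{-s/2} \Gamma(s/2)$, $\zeta_{\mathbb{C}}(s) = 2 (2\pi)^{-s} \Gamma(s)$, or $\zeta_F(s) = (1 - q^{-s})^{-1}$; in all cases $\zeta_F(1) \leq 2$. Put
\[
  n(x) := \begin{pmatrix} 1 & x \\ 0 & 1 \end{pmatrix}, \qquad
  a(y) := \begin{pmatrix} y & 0 \\ 0 & 1 \end{pmatrix}, \qquad
  w := \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}, \qquad
  e_2 := (0,1).
\]
Every nonzero row vector has the form $\xi = z e_2 k$ with $z \in F^\times$ and $k \in K$, and we set $\|\xi\| := |z|$. Then $\|g\| = |\det g|^{-1} \max_{\|\xi\| = 1} \|\xi g\|^2$, because both sides are bi-$K$-invariant functions on $G$ that agree at each $a(y)$. Taking $\xi = e_2$ gives
\begin{equation}\label{eq:height}
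  \| n(x) a(y) k \|^{-1} \leq |y| .
\end{equation}

\subsection{Characters and measures}\label{sec:measures}

Let $\psi(x) = e^{2 \pi i \operatorname{tr}_{F/\mathbb{R}}(x)}$ if $F$ is archimedean, and otherwise let $\psi$ be a character of $F$ with conductor $\mathfrak{o}$. Let $dx$ be self-dual for $\psi$, let $d^\times y := \zeta_F(1) |y|^{-1} \, dy$, and give $K$ total mass one. The Haar measure on $G$ is
\[
  dg = |y|^{-1} \, dx \, d^\times y \, dk, \qquad g = n(x) a(y) k .
\]

\subsection{Temperedness}\label{sec:tempered}

A generic irreducible unitary representation $\pi$ of $\GL_2(F)$ is either tempered or a unitary twist of a complementary series $|\cdot|^{\nu} \boxplus |\cdot|^{-\nu}$ with $0 < \nu < 1/2$. For $\vartheta \in [0,1/2)$, it is called \emph{$\vartheta$-tempered} if it is tempered or if $\nu \leq \vartheta$. In that case, for all $K$-finite unit vectors $u, u' \in \pi$ and all $\eta > 0$,
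\begin{equation}\label{eq:decay}
  \bigl| \langle g u, u' \rangle \bigr|
  \ll_{\vartheta, \eta} (\dim K u \cdot \dim K u')^{1/2} \, \|g\|^{-1/2 + \vartheta + \eta} .
\end{equation}
This is the bound of Cowling--Haagerup--Howe \cite[Theorem 2]{CHH}, as extended in \cite[Lemma 9.1]{Venkatesh}. Remark \ref{rem:uniform} recalls why the constant is independent of $F$.

\subsection{Whittaker models}

Let $\pi$ be as in \S\ref{sec:tempered} and $\vartheta$-tempered. We identify its smooth vectors with their Whittaker functions $W \in \mathcal{W}(\pi, \psi)$, which satisfy $W(n(x) g) = \psi(x) W(g)$. The identification can be scaled so that
\begin{equation}\label{eq:inner}
  \langle W, W' \rangle = \int_{F^\times} W(a(y)) \overline{W'(a(y))} \, d^\times y
\end{equation}
(see \cite[\S6.4]{Bernstein}, \cite[\S10.2]{Baruch}). For $K$-finite $W$ and real $s$, define
\[
  I(s,W) := \int_K \int_{F^\times} |W(a(y) k)|^2 \, |y|^{s-1} \, d^\times y \, dk .
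\]
Uniformly in $k$, the function $W(a(y)k)$ decays rapidly as $|y| \to \infty$ and is $O_{W,\eta}(|y|^{1/2 - \vartheta - \eta})$ for each $\eta > 0$ as $|y| \to 0$ \cite[\S3.2.3]{MV}. Hence $I(s,W)$ is finite for $s > 2 \vartheta$. By \eqref{eq:inner},
\begin{equation}\label{eq:mass}
  I(1,W) = \int_K \| k W \|^2 \, dk = \|W\|^2 .
\end{equation}

\section{Reduction to Rankin--Selberg integrals}

\subsection{From three representations to one}\label{sec:deduction}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Proposition \ref{prop:L2}]
  We may suppose that $D := \dim K v_3 \cdot \dim K v_3'$ is finite. For small $\eta > 0$, put
  \[
    s_1 := 2 \vartheta_1 + \eta, \qquad s_2 := 2 \vartheta_2 + \eta, \qquad
    \lambda := \frac{\vartheta_1 + \vartheta_2 + \eta}{1/2 - \vartheta_3 - \eta} .
  \]
  As $\eta \to 0$, we have $\lambda \to 2 \Theta < 1$. Fix $\eta$, in terms of the $\vartheta_j$ and $\eps$, so that $s_1, s_2 < 1/2$ and $0 < \lambda \leq \min(1, 2 \Theta + 2 \eps)$. A coefficient of unit vectors has modulus at most one, so \eqref{eq:decay} gives
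  \[
    \bigl| \langle g v_3, v_3' \rangle \bigr|
    \leq \bigl| \langle g v_3, v_3' \rangle \bigr|^{\lambda}
    \ll_{\vartheta_3, \eta} D^{\Theta + \eps} \, \|g\|^{-s_1/2} \, \|g\|^{-s_2/2} .
  \]
  By Cauchy--Schwarz, the left side of \eqref{eq:main} is therefore
  \[
    \ll_{\vartheta_3, \eta} D^{\Theta + \eps} \prod_{j=1}^2
    \Bigl( \int_G \bigl| \langle g v_j, v_j' \rangle \bigr|^2 \, \|g\|^{-s_j} \, dg \Bigr)^{1/2} .
  \]
  Proposition \ref{prop:L2} applies to both integrals and yields \eqref{eq:main}.
\end{proof}

From here on, $\pi$, $\vartheta$ and the real number $s \in (2 \vartheta, 1/2)$ are fixed as in Proposition \ref{prop:L2}, and $W, W' \in \mathcal{W}(\pi, \psi)$ denote $K$-finite unit vectors.

\subsection{Integration over the unipotent subgroup}\label{sec:plancherel}

The next lemma is an inequality version of the special case of \cite[Lemma 3.4.2]{MV} used in \cite{Nelson}; see also \cite[Proposition 5.1]{Hsieh}. It has a direct proof.

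\begin{lemma}\label{lem:plancherel}
  We have
  \[
    \int_G \bigl| \langle g W, W' \rangle \bigr|^2 \, \|g\|^{-s} \, dg
    \leq \zeta_F(1) \, I(s,W) \, I(1-s,W') .
  \]
\end{lemma}

\begin{proof}
  Write $g = n(x) a(t) k$. By \eqref{eq:inner},
  \[
    \langle g W, W' \rangle
    = \zeta_F(1) \int_F \psi(x y) \, W(a(y t) k) \overline{W'(a(y))} \, \frac{dy}{|y|} .
  \]
  As a function of $x$, this is the Fourier transform of an integrable function. Plancherel's theorem gives, as an identity in $[0, \infty]$,
  \[
    \int_F \bigl| \langle g W, W' \rangle \bigr|^2 \, dx
    = \zeta_F(1) \int_{F^\times} |W(a(y t) k)|^2 \, |W'(a(y))|^2 \, \frac{d^\times y}{|y|} .
  \]
  Integrate against $|t|^{s-1} \, d^\times t \, dk$, apply Tonelli's theorem, and substitute $t \mapsto t/y$ on the right. Since $\|g\|^{-s} \leq |t|^s$ by \eqref{eq:height}, we obtain
  \[
    \int_G \bigl| \langle g W, W' \rangle \bigr|^2 \, \|g\|^{-s} \, dg
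    \leq \zeta_F(1) \, I(s,W) \int_{F^\times} |W'(a(y))|^2 \, |y|^{-s} \, d^\times y .
  \]
  Replacing $W'$ by $k' W'$, with $k' \in K$, does not change the left side, because $\|k' g\| = \|g\|$. The average over $k'$ of the last integral is $I(1-s,W')$.
\end{proof}

\section{The Rankin--Selberg functional equation}\label{sec:RS}

\subsection{Zeta integrals and $\gamma$-factors}

Let $W_1 \in \mathcal{W}(\pi, \psi)$ and $W_2 \in \mathcal{W}(\tilde{\pi}, \psi^{-1})$ be $K$-finite, and let $\Phi$ be a Schwartz--Bruhat function on $F^2$, with Fourier transform $\hat{\Phi}$ relative to $\psi$. Set $\tilde{W}_i(g) := W_i(w \, {}^t g^{-1})$ and
\[
  \Psi(s, W_1, W_2, \Phi) := \int_{n(F) \backslash \GL_2(F)} W_1(g) W_2(g) \Phi(e_2 g) \, |\det g|^s \, dg ,
\]
where $dg = |y|^{-1} \, d^\times z \, d^\times y \, dk$ for $g = z a(y) k$. The local functional equation (\cite[Theorem 2.7]{JPSS}, \cite[Theorem 2.1]{Jacquet}) states that
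\begin{equation}\label{eq:FE}
  \Psi(1-s, \tilde{W}_1, \tilde{W}_2, \hat{\Phi}) = \pm \gamma(s) \, \Psi(s, W_1, W_2, \Phi),
  \qquad
  \gamma(s) = \epsilon(s) \frac{L(1-s)}{L(s)} .
\end{equation}
Here $L$, $\epsilon$ and $\gamma$ are the local factors of the self-dual pair $\pi \times \tilde{\pi}$. Since $s$ and $1-s$ both exceed $2 \vartheta$, the two integrals in \eqref{eq:FE} converge absolutely.

\subsection{Conductors}\label{sec:conductor}

Abbreviate $C := C(\pi \times \tilde{\pi})$. The local factors have the following standard shape, in which each $\nu_j$ satisfies $\Re(\nu_j) \leq 2 \vartheta$ (see \cite{JPSS, Jacquet} or the survey \cite[\S3]{Cogdell}).
\begin{itemize}
\item For non-archimedean $F$, we have $L(s) = \prod_j \zeta_F(s - \nu_j)$ with at most four factors, and $C$ is defined by $|\epsilon(s)| = C^{1/2 - s}$.
\item For archimedean $F$, we have $L(s) = \prod_j \zeta_{\mathbb{R}}(s - \nu_j)$ with at most eight factors, $|\epsilon(s)| = 1$, and by definition $C \asymp \prod_j (1 + |\nu_j|)$.
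\end{itemize}
The numbers $s - \nu_j$ and $1 - s - \nu_j$ have real part at least $s - 2 \vartheta > 0$. In the first case, each factor of $L(s)$ and $L(1-s)$ thus has modulus between $1/2$ and $(1 - 2^{2 \vartheta - s})^{-1}$. In the second, Stirling's formula gives
\[
  \left| \frac{\zeta_{\mathbb{R}}(1 - s - \nu_j)}{\zeta_{\mathbb{R}}(s - \nu_j)} \right|
  \asymp_{\vartheta, s} (1 + |\nu_j|)^{1/2 - s} .
\]
So $|\gamma(s)| \asymp_{\vartheta, s} C^{1/2 - s}$ in both cases. As $\zeta_F(2s)$ and $\zeta_F(2 - 2s)$ are $\asymp_s 1$, it follows that
\begin{equation}\label{eq:rho}
  \rho := \left( \frac{\zeta_F(2 - 2s)}{\zeta_F(2s) \, |\gamma(s)|} \right)^{1/(1 - 2s)}
  \asymp_{\vartheta, s} C^{-1/2} .
\end{equation}

\subsection{Specialization}

We choose the data in \eqref{eq:FE} as in \cite[\S2.4]{NPS} and \cite[\S4]{Nelson}.

\begin{lemma}\label{lem:FE}
  We have $I(s,W) = \rho^{1 - 2s} \, I(1-s,W)$.
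\end{lemma}

\begin{proof}
  Take $W_1 = W$ and $W_2 = \overline{W}$, which is allowed because $\pi$ is unitary. Take for $\Phi(x_1,x_2)$ the function $e^{-\pi (x_1^2 + x_2^2)}$, the function $e^{-2 \pi (x_1 \bar{x}_1 + x_2 \bar{x}_2)}$, or the indicator function of $\mathfrak{o}^2$, according as $F$ is real, complex or non-archimedean. This $\Phi$ is $K$-invariant, equals $\hat{\Phi}$, and satisfies $\int_{F^\times} \Phi(z e_2) |z|^{2s} \, d^\times z = \zeta_F(2s)$, and likewise at $1-s$. Integrating first over the center, we see that \eqref{eq:FE} gives
  \[
    \zeta_F(2 - 2s) \, I(1-s, \tilde{W}) = |\gamma(s)| \, \zeta_F(2s) \, I(s,W) .
  \]
  Since $w a(y)^{-1} = y^{-1} a(y) w$ and the central character is unitary, we have $|\tilde{W}(a(y) k)| = |W(a(y) w \, {}^t k^{-1})|$. The map $k \mapsto w \, {}^t k^{-1}$ preserves Haar measure on $K$, so $I(1-s, \tilde{W}) = I(1-s, W)$.
\end{proof}

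\section{Bounds for the two moments}\label{sec:bounds}

\subsection{H\"older's inequality}

The following lemma replaces the Phragm\'en--Lindel\"of argument of \cite[\S5]{Nelson}. It uses the classical device of bounding a finite quantity by a smaller power of itself.

\begin{lemma}\label{lem:holder}
  We have $I(s,W) \leq \rho^{1-s}$ and $I(1-s,W) \leq \rho^{s}$.
\end{lemma}

\begin{proof}
  By \eqref{eq:mass}, $d\mu := |W(a(y) k)|^2 \, d^\times y \, dk$ is a probability measure on $F^\times \times K$. Put $m_p := \bigl( \int |y|^{-p} \, d\mu \bigr)^{1/p}$, so that
  \[
    I(s,W) = m_{1-s}^{1-s}, \qquad I(1-s,W) = m_s^s .
  \]
  Both are finite and positive. As $s < 1-s$, H\"older's inequality gives $m_s \leq m_{1-s}$. By Lemma \ref{lem:FE},
  \[
    m_{1-s}^{1-s} = \rho^{1-2s} \, m_s^s \leq \rho^{1-2s} \, m_{1-s}^s .
  \]
  Thus $m_{1-s}^{1-2s} \leq \rho^{1-2s}$, and so $m_s \leq m_{1-s} \leq \rho$.
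\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{prop:L2}]
  For $K$-finite unit vectors $v, v'$, Lemmas \ref{lem:plancherel} and \ref{lem:holder} give
  \[
    \int_G \bigl| \langle g v, v' \rangle \bigr|^2 \, \|g\|^{-s} \, dg
    \leq \zeta_F(1) \, \rho^{1-s} \rho^{s} \leq 2 \rho .
  \]
  Such vectors are dense in the unit sphere of $\pi$, so Fatou's lemma extends the inequality to all unit vectors. Now apply \eqref{eq:rho}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}\label{rem:uniform}
  The quoted bound \eqref{eq:decay} is often stated for a fixed field. For readers who wish to check that its constant is uniform in $F$, we recall a standard argument. Put $H(g) := |\det g| / \|e_2 g\|^2$ and $\Xi_t(g) := \int_K H(kg)^t \, dk$. For some $t \in [1/2 - \vartheta, 1/2]$, we have
  \begin{equation}\label{eq:Xi}
    \bigl| \langle g u, u' \rangle \bigr| \leq (\dim K u \cdot \dim K u')^{1/2} \, \Xi_t(g) .
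  \end{equation}
  For tempered $\pi$, this is \cite[Theorem 2]{CHH}, with $t = 1/2$. Otherwise, after twisting, realize $\pi$ on functions on $G$ with $u(n(x) a(y) g) = |y|^t u(g)$, where $t = 1/2 - \nu$. Each $K$-type $\tau$ occurs once, so the invariant norm on it is some multiple $c_\tau$ of the $L^2(K)$-norm, and its unit vectors are bounded on $K$ by $(\dim \tau)^{1/2} / c_\tau$. If $u, u'$ have types $\tau, \tau'$, then $\langle g u, u' \rangle = c_{\tau'}^2 \int_K u(kg) \overline{u'(k)} \, dk$, which gives \eqref{eq:Xi} with an extra factor $c_{\tau'}/c_\tau$. Since $\Xi_t(g^{-1}) = \Xi_t(g)$, we may exchange $u$ and $u'$ to make that factor at most one. Summing over types by Cauchy--Schwarz gives \eqref{eq:Xi} in general.

  Now let $|y| \geq 1$, and let $c$ be the lower left entry of $k \in K$. Then $H(k a(y)) \leq \min(|y|, |y|^{-1} |c|^{-2})$, and for every $F$ the set of $k$ with $|c| \leq r$ has measure at most $r$. For $0 < \eta < t$, it follows that
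  \[
    \Xi_t(a(y)) \leq |y|^{-t + \eta} \int_K |c|^{-1 + \eta} \, dk \leq \eta^{-1} |y|^{-t + \eta} ,
  \]
  which yields \eqref{eq:decay}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Baruch}
E.~M. Baruch, \emph{A proof of Kirillov's conjecture}, Ann. of Math. (2) \textbf{158} (2003), 207--252.

\bibitem{Bernstein}
J.~Bernstein, \emph{$P$-invariant distributions on $\mathrm{GL}(N)$ and the classification of unitary representations of $\mathrm{GL}(N)$ (non-Archimedean case)}, Lie group representations II, Lecture Notes in Math. 1041, Springer, 1984, 50--102.

\bibitem{BHMWW}
A.~Bisain, P.~Humphries, A.~Mandelshtam, N.~Walsh and X.~Wang, \emph{Subconvexity implies effective quantum unique ergodicity for Hecke--Maa{\ss} cusp forms on $\mathrm{SL}_2(\mathbb{Z}) \backslash \mathrm{SL}_2(\mathbb{R})$}, arXiv:2402.14050.

\bibitem{Cogdell}
J.~W. Cogdell, \emph{Analytic theory of $L$-functions for $\mathrm{GL}_n$}, An introduction to the Langlands program, Birkh\"auser, 2003, 197--228.

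\bibitem{CHH}
M.~Cowling, U.~Haagerup and R.~Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. \textbf{387} (1988), 97--110.

\bibitem{HK}
M.~Harris and S.~Kudla, \emph{The central critical value of a triple product $L$-function}, Ann. of Math. (2) \textbf{133} (1991), 605--672.

\bibitem{Hsieh}
M.-L. Hsieh, \emph{Hida families and $p$-adic triple product $L$-functions}, Amer. J. Math. \textbf{143} (2021), 411--532.

\bibitem{Ichino}
A.~Ichino, \emph{Trilinear forms and the central values of triple product $L$-functions}, Duke Math. J. \textbf{145} (2008), 281--307.

\bibitem{Jacquet}
H.~Jacquet, \emph{Archimedean Rankin--Selberg integrals}, Automorphic forms and $L$-functions II: local aspects, Contemp. Math. 489, Amer. Math. Soc., 2009, 57--172.

\bibitem{JPSS}
H.~Jacquet, I.~I. Piatetski-Shapiro and J.~A. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. \textbf{105} (1983), 367--464.

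\bibitem{MV}
Ph.~Michel and A.~Venkatesh, \emph{The subconvexity problem for $\mathrm{GL}_2$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{111} (2010), 171--271.

\bibitem{Nelson}
P.~D. Nelson, \emph{Soft bounds for local triple products and the subconvexity-QUE implication for $\mathrm{GL}_2$}, arXiv:2505.13256.

\bibitem{NPS}
P.~D. Nelson, A.~Pitale and A.~Saha, \emph{Bounds for Rankin--Selberg integrals and quantum unique ergodicity for powerful levels}, J. Amer. Math. Soc. \textbf{27} (2014), 147--191.

\bibitem{Venkatesh}
A.~Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. (2) \textbf{172} (2010), 989--1094.

\bibitem{Watson}
T.~C. Watson, \emph{Rankin triple products and quantum chaos}, arXiv:0810.0425.

\end{thebibliography}

\end{document}
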